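# Fitting a Polyline to Sorted Points in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points sorted by $x$-coordinate and an integer $k$, we want a continuous piecewise-linear function with at most $k$ pieces that minimizes the largest vertical distance to the points. The knots may be placed anywhere. Goodrich solved this problem in $O(n\log n)$ time in 1994. We give a deterministic algorithm that takes $O(n)$ time for every $k$, which is optimal. It rests on a min-max theorem: for a given error, the convex knots and the concave knots that are needed can be counted independently of each other. We obtain the same running time when the pieces are not required to join.

## 1 Introduction

Replacing a sequence of measurements by a few line segments is a basic task in geometric computing. It is used to compress time series and to build indexes on sorted keys [5]. Such applications need a guarantee for every data point, so the error is measured in the *uniform* metric.

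Let $(x_1,y_1),\dots,(x_n,y_n)$ be points with $x_1<\dots<x_n$. A function $f$ is an *$\varepsilon$-fit* if $|f(x_i)-y_i|\le\varepsilon$ for all $i$. A *polyline* is a continuous piecewise-linear function, and its *knots* are the abscissas at which the slope changes. Given $k$, the *polyline fitting problem* asks for the smallest $\varepsilon$ for which some polyline with at most $k$ pieces is an $\varepsilon$-fit, and for such a polyline.

**Related work.** If $\varepsilon$ is given and the number of pieces is to be minimized, greedy methods take linear time. O'Rourke [14] showed how to extend a single piece as far as possible. Imai and Iri [12] treated the approximation of a given polyline, and Hakimi and Schmeichel [11] treated point sets.

The version with $k$ given is harder. Hakimi and Schmeichel solved it in $O(n^2\log n)$ time, and Wang et al. [16] in $O(n^2)$ time. Goodrich [9] reached $O(n\log n)$ by combining a sweep over the error with several applications of parametric search [13]. We know of no later improvement for general $k$.

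Linear time is known for piecewise-*constant* functions. Fournier and Vigneron [6] derived this from Frederickson's algorithm for partitioning a path [7]. There, the pieces are independent of each other, and the error of a piece can be found in constant time. Neither property is available for polylines. Piecewise-linear functions without the continuity requirement were studied by Chen and Wang [2].

**Contribution.** We solve the polyline fitting problem deterministically in $O(n)$ time on a real RAM. The constant does not depend on $k$.

Section 2 describes a linear-time search for interval costs that admit two operations. Its outer loop follows Megiddo [13], Cole [3] and especially Frederickson [7], whose idea it is to speed up the decision procedure while the search is running. In Section 3, we show that polyline fitting is governed by two independent interval costs, and we implement the operations for them. Section 4 treats discontinuous fits, and Section 5 lists two open problems.

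## 2 Framework

### 2.1 Preliminaries

**Costs and chains.** Intervals $[i,j]$ consist of integers between $1$ and $n$. A *cost* $g$ assigns a nonnegative number to each interval. We require that $g(I)\le g(I')$ for $I\subseteq I'$, and that $g(I)=0$ for $|I|\le1$.

Fix $\varepsilon\ge0$. An interval $I$ is *free* if $g(I)\le\varepsilon$, and *obstructed* otherwise. Let $\operatorname{next}(i)$ be the smallest $j$ such that $[i,j]$ is obstructed, or $\infty$ if there is none. This function is nondecreasing, and $\operatorname{next}(i)>i$. The *chain* from $i$ is the sequence $i,\operatorname{next}(i),\operatorname{next}(\operatorname{next}(i)),\dots$, and its steps are called *hops*.

Let $\nu_g(\varepsilon)$ be the number of finite hops in the chain from $1$. By the usual greedy argument, this is the largest number of obstructed intervals that pairwise share at most an endpoint. Hence $\nu_g$ is a nonincreasing, right-continuous step function, and it vanishes for large $\varepsilon$.

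We are given a constant number of costs and an integer $K\ge0$. A value $\varepsilon\ge0$ is *feasible* if $\sum_g\nu_g(\varepsilon)\le K$. Our goal is to find the smallest feasible value $\varepsilon^*$.

**Admissible costs.** A *test* is a question of the form "is $v>\varepsilon$?" for a computed number $v$. A *round* is a set of tests that can all be posed before any of them is answered. A cost $g$ is *admissible* if, after $O(n)$ preprocessing that does not depend on $\varepsilon$, the following operations are available.

- **(A1)** Given an interval $I$, compute $g(I)$ in $O(\log^3(2|I|))$ time.
- **(A2)** Given an interval $J$, find all $i\in J$ with $\operatorname{next}(i)\in J$, together with these values, in $O(|J|)$ time. The procedure accesses $\varepsilon$ only through $O(\log^2(2|J|))$ rounds of tests.

By (A1) and exponential search, a single hop of length $\ell$ can be computed in $O(\log^4(2\ell))=O(\sqrt\ell)$ time. For a hop from $i$ to $\infty$, we take $\ell=n-i+1$.

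**Blocks.** We may assume that $n$ is a power of two and exceeds any fixed constant, by appending indices that the costs ignore. A *block* of level $j$ is an interval $[t2^j+1,(t+1)2^j]$. The blocks form a complete binary tree.

**Algorithm strategy.** For each block, we build a table that tells how chains pass through it. For a known $\varepsilon$, all tables can be built bottom-up in linear total time. We run this construction without knowing $\varepsilon$, and we answer its tests by deciding feasibility. In stage $j$, we finish almost all blocks of level $j$, using a number of decisions that is polynomial in $j$. With the tables of the previous level, the time for one decision decreases exponentially in $j$. The total time for the decisions is therefore linear as well.

### 2.2 Analysis of the blocks

In this subsection, we fix an admissible cost and a value $\varepsilon$. Let $B=[p,q]$ be an obstructed block. Its *ports* are the indices in $[p,\operatorname{next}(p)]$. Since $\operatorname{next}$ is nondecreasing, every chain that starts at or before $p$ visits $B$, and its first position in $B$ is a port.

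For a port $i$, let $z(i)$ be the last position in $B$ of the chain from $i$, and let $h(i)$ be the number of hops from $i$ to $z(i)$. The *table* of $B$ stores the function $i\mapsto(h(i),z(i))$ as a sorted array, with one entry for each maximal range of ports on which the function is constant.

We bound the size of the table in terms of the *core* of $B$. If no child of $B$ is obstructed, the core is $B$ itself. Otherwise, it is a smallest one among the cores of the obstructed children. Thus, every core is a minimal obstructed block, and distinct cores are disjoint.

**Lemma 1.** *Let $B$ be an obstructed block with core $S$. The table of $B$ has at most $2|S|$ entries. It consists of at most two parts, and on each part $h$ is constant and $z$ is nondecreasing.*

*Proof.* The function $h$ is nonincreasing, and $h(\operatorname{next}(p))=h(p)-1$. Hence $h$ takes at most two values on the ports. Where $h$ is constant, $z$ is a fixed iterate of $\operatorname{next}$, so it is nondecreasing.

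Write $S=[s,t]$. Since $S$ is obstructed, we have $\operatorname{next}(i)\le t$ for all $i\le s$. In particular, every port is at most $t$, and no hop jumps over $S$. So the chain from every port visits $S$. Its first position in $S$ determines $z$, and therefore $z$ takes at most $|S|$ values. $\square$

A block is *finished* once we know that it is free, or we know that it is obstructed and have its table. Blocks of level $0$ are free, so they are finished from the start.

**Lemma 2.** *There is a procedure that finishes a block of level $j\ge1$, given its finished children, and that accesses $\varepsilon$ only through $O(j^2)$ rounds of tests. Its running time, summed over all blocks, is $O(n)$.*

*Proof.* Let $B$ have left child $B_1$ and right child $B_2$. We first test whether $g(B)>\varepsilon$. If $B$ is free, we are done. Otherwise, there are two cases.

**Case (a): a child is free.** We apply (A2) to $J=B$. A scan from right to left then gives the last position and the number of hops for every start in $B$, and hence the table. This takes $O(|B|)$ time. We charge it to a free child. That child is a maximal free block, and maximal free blocks are disjoint. The total for this case is thus $O(n)$.

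**Case (b): both children are obstructed.** Let $J$ be the union of the longest free suffix of $B_1$ and the ports of $B_2$. We find $J$ by two binary searches with (A1), and we apply (A2) to it.

The ports of $B$ are those of $B_1$. Consider an entry $(h,z)$ of the table of $B_1$. The position $z$ lies in the longest free suffix of $B_1$, and $\operatorname{next}(z)$ is a port of $B_2$. Hence (A2) has computed $\operatorname{next}(z)$. If the table of $B_2$ has the value $(h',z')$ at this port, then the corresponding value for $B$ is $(h+1+h',z')$. By Lemma 1, the positions that we look up form at most two nondecreasing sequences, so two scans of the table of $B_2$ suffice. Finally, we join adjacent ranges with equal values. Apart from the binary searches, the time is $O(|J|+|S_1|+|S_2|)$, where $S_1$ and $S_2$ are the cores of the children.

We charge $|S_1|+|S_2|$ to the core that is not passed on to $B$, which is at least as large as the other. No core is charged twice, so these terms sum to $O(n)$.

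We charge $|J|$ to the indices of $J$. Suppose that $i\in J\cap B_1$. In $B$ and in all its ancestors, the obstructed interval $B_2$ lies to the right of $i$. So $i$ is in no free suffix of these blocks. Now suppose that $i\in J\cap B_2$. In $B$ and in all its ancestors, the obstructed interval $B_1$ lies to the left of $i$. So $i$ is not a port of these blocks. Hence each index is charged at most twice.

In both cases, we use $O(j^2)$ rounds. The initial test and the binary searches take $O(j^4)$ time per block, and $\sum_j j^4n/2^j=O(n)$. $\square$

Tables speed up the computation of $\nu_g$, even if a few of them are missing.

**Lemma 3.** *Suppose that all but $O(n/4^j)$ blocks of level $j$ are finished. Then $\nu_g(\varepsilon)$ can be computed in $O(n/2^{j/2})$ time.*

*Proof.* We follow the chain from $1$. Whenever it first visits a finished obstructed block of level $j$, we use the table to move to its last position in that block. These lookups take $O((j+1)n/2^j)$ time in total. All other hops are computed one at a time.

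At most one such hop starts in each finished block, and at most $2^j$ start in each unfinished block. Their number is thus $H=O(n/2^j)$, and their lengths sum to at most $n$. A hop of length $\ell$ takes $O(\sqrt\ell)$ time. By the Cauchy–Schwarz inequality, they take $O(\sqrt{Hn})=O(n/2^{j/2})$ time together. $\square$

### 2.3 Algorithm

For each cost and each block of positive level, we create a *task* that executes the procedure of Lemma 2. We maintain two values with $\mathit{lo}<\varepsilon^*\le\mathit{hi}$. A test "is $v>\varepsilon$?" is answered *no* if $v\le\mathit{lo}$, and *yes* if $v\ge\mathit{hi}$. Otherwise, the test is *open*. A task that is left with an open test waits until the next stage. It then poses its unanswered tests again and continues from where it stopped.

> **Algorithm 1.** SmallestFeasible
>
> 1. If $0$ is feasible, return $0$. Otherwise, set $\mathit{lo}\gets0$ and $\mathit{hi}\gets\infty$.
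> 2. For each *stage* $j=1,\dots,\log_2n$, and within it for each level $i=1,\dots,j$:
>    - Activate the unfinished tasks of level $i$ whose children are finished.
>    - While there are active tasks:
>      1. Let every active task pose its next round of tests, or finish.
>      2. Repeat $2j$ times, or until none of these tests is open: take the median $v$ of the values of the open tests, and decide whether $v$ is feasible by Lemma 3 with level $j-1$. If it is, set $\mathit{hi}\gets v$. Otherwise, set $\mathit{lo}\gets v$.
>      3. Answer the tests that are not open. Deactivate the tasks that still have an open test.
> 3. Return $\mathit{hi}$.

By Lemma 2, there is a constant $C$ such that, for any fixed $\varepsilon$, all tasks together pose at most $Cn$ tests. We assume that $n>C$.

**Invariant 1.** *At all times, $\mathit{lo}<\varepsilon^*\le\mathit{hi}$, and every answer given so far is correct for all $\varepsilon\in[\mathit{lo},\mathit{hi})$. At the end of stage $j$, at most $Cn/4^j$ posed tests are unanswered, and at most $Cn/4^j$ tasks of level $j$ are unfinished.*

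**Lemma 4.** *Algorithm 1 maintains Invariant 1.*

*Proof.* An answer is correct on $[\mathit{lo},\mathit{hi})$ when it is given, and this range only shrinks. We decide feasibility only for values $v$ inside the range. So the finished tables are correct for $\varepsilon=v$, the decisions are correct, and $\mathit{lo}<\varepsilon^*\le\mathit{hi}$ is preserved.

It follows that, at any moment, the work done by the tasks is part of their execution for $\varepsilon=\mathit{lo}$. Hence at most $Cn$ distinct tests are ever posed, and each is posed at most once per stage. Every decision at a median closes at least half of the open tests of its round. So at most a $4^{-j}$ fraction of the tests posed in stage $j$ remain unanswered.

If a task of level $j$ is unfinished after stage $j$, then some task in its subtree has an unanswered test. These subtrees are disjoint, which gives the last claim. $\square$

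**Theorem 5.** *Given a constant number of admissible costs and an integer $K\ge0$, Algorithm 1 computes the smallest $\varepsilon\ge0$ with $\sum_g\nu_g(\varepsilon)\le K$ in $O(n)$ time.*

*Proof.* Suppose that $0$ is not feasible. After the last stage, at most $Cn/n^2<1$ tasks of the top level are unfinished. So the root block is finished for every cost. The finished root determines $\nu_g(\varepsilon)$, and it is correct for all $\varepsilon\in[\mathit{lo},\mathit{hi})$. Hence all these values are infeasible, as $\mathit{lo}$ is. This shows that $\varepsilon^*=\mathit{hi}$.

Step 1 takes $O(n)$ time by Lemma 3 with level $0$. The tasks take $O(n)$ time by Lemma 2, applied to the final value of $\mathit{lo}$. We keep the unfinished tasks of the levels below $j$ in lists. In stage $j$ there are $O(jn/4^j)$ of them, so the bookkeeping takes $O(n)$ time overall.

Counting repetitions, the number of tests posed is at most $Cn+\sum_jCn/4^j=O(n)$. The medians for a round are taken from sets whose sizes halve each time. With linear-time selection [1], they therefore take $O(n)$ time overall.

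Finally, stage $j$ has $\sum_{i\le j}O(i^2)=O(j^3)$ rounds, and so it makes $O(j^4)$ decisions. By Invariant 1 and Lemma 3, each decision takes $O(n/2^{j/2})$ time. The sum over all stages is $O\big(n\sum_jj^4/2^{j/2}\big)=O(n)$. $\square$

## 3 Continuous fits

We now apply the framework to polylines. For $a<c$, let $\lambda_{a,c}$ be the linear function through $(x_a,y_a)$ and $(x_c,y_c)$. The *depth* of a triple $a<b<c$ is
$$d(a,b,c)=\tfrac12\big(\lambda_{a,c}(x_b)-y_b\big),$$
and its *span* is the open interval $(x_a,x_c)$. For a given $\varepsilon\ge0$, the triple is a *valley* if $d(a,b,c)>\varepsilon$, and a *peak* if $d(a,b,c)<-\varepsilon$.

For a set $S$ of indices, let $g^+(S)$ be the maximum of $0$ and the depths of all triples in $S$. Define $g^-(S)$ in the same way with $-d$ in place of $d$. On intervals, both functions are costs. We write $\nu^+$ and $\nu^-$ for their hop counts. Thus $\nu^+(\varepsilon)$ is the largest number of valleys with disjoint spans, and $\nu^-(\varepsilon)$ is the largest number of peaks with disjoint spans.

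### 3.1 Counting knots

Continuity ties each piece of a polyline to its neighbors. The next theorem shows that the number of knots is nevertheless a sum of two independent quantities. Note that the span of a valley may overlap the span of a peak.

The construction in the proof is a form of the known greedy method [11, 12]. A related separation of left and right turns appears in Ghosh's algorithm for minimum-link paths [8].

**Theorem 6.** *For every $\varepsilon\ge0$, the smallest number of knots of a polyline that is an $\varepsilon$-fit equals $\nu^+(\varepsilon)+\nu^-(\varepsilon)$. Given $\varepsilon$, such a polyline can be computed in $O(n)$ time.*

*Proof.* Let $f$ be a polyline that is an $\varepsilon$-fit, and let $a<b<c$. Suppose that the slope of $f$ increases at no knot in $(x_a,x_c)$. Then $f$ is concave on $[x_a,x_c]$, so
$$y_b+\varepsilon\ \ge\ f(x_b)\ \ge\ \lambda_{a,c}(x_b)-\varepsilon,$$
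and the triple is not a valley. Hence the span of every valley contains a knot where the slope increases. Likewise, the span of every peak contains a knot where the slope decreases. So $f$ has at least $\nu^+(\varepsilon)+\nu^-(\varepsilon)$ knots.

For the converse, consider the following constraints on a linear function $\ell$:
$$L_i:\ \ell(x_i)\ge y_i-\varepsilon,\qquad\qquad U_i:\ \ell(x_i)\le y_i+\varepsilon .$$
We scan them in the order $L_1,U_1,L_2,U_2,\dots$ and maintain two indices $p$ and $q$, both initially $1$. The *working set* consists of the scanned constraints $L_i$ with $i\ge p$ and $U_i$ with $i\ge q$. We keep it satisfiable. If adding the next constraint would make it unsatisfiable, we have a *failure*, which we handle as follows.

**Case (a): the constraint is $L_j$.** Among the solutions of the working set, let $\ell$ maximize $\ell(x_j)$. The maximum exists and is less than $y_j-\varepsilon$. By linear programming duality in two variables, the objective is a nonnegative combination of the outer normals of at most two constraints that are tight at $\ell$.

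All constraints in the working set have indices less than $j$. The value of a linear function at $x_j$ is not a fixed multiple of its value at another abscissa. So there are two such constraints, with indices $a<b<j$. When we write $\ell(x_j)$ in terms of $\ell(x_a)$ and $\ell(x_b)$, the first coefficient is negative and the second is positive. Hence the two constraints are $L_a$ and $U_b$, and
$$\ell(x_a)=y_a-\varepsilon,\qquad \ell(x_b)=y_b+\varepsilon,\qquad \ell(x_j)<y_j-\varepsilon .$$
It follows that $y_b+\varepsilon<\lambda_{a,j}(x_b)-\varepsilon$. So $(a,b,j)$ is a valley, with $a\ge p$ and $b\ge q$. We record $\ell$ and this valley, and we set $p\gets j$ and $q\gets b$. The working set is now $\{U_b,\dots,U_{j-1},L_j\}$, and a steeply increasing function through $(x_j,y_j)$ satisfies it.

**Case (b): the constraint is $U_j$.** Let $\ell$ minimize $\ell(x_j)$. The minimum exceeds $y_j+\varepsilon$, so $L_j$ is not tight. As in Case (a), we find tight constraints $U_a$ and $L_b$ such that $(a,b,j)$ is a peak, with $a\ge q$ and $b\ge p$. We record $\ell$ and this peak, and we set $q\gets j$ and $p\gets b$. A steeply decreasing function through $(x_j,y_j)$ satisfies the new working set $\{L_b,\dots,L_j,U_j\}$.

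Suppose that there are $m$ failures. Let $\ell_t$ and $(a_t,b_t,j_t)$ be recorded at failure $t$, and let $\ell_{m+1}$ satisfy the final working set. The indices $p$ and $q$ never decrease. So each recorded valley starts at or after the end of the previous recorded valley, and the same holds for peaks. Thus $m\le\nu^+(\varepsilon)+\nu^-(\varepsilon)$.

Next, we have
$$b_{t+1}\ge j_t\qquad\text{for }1\le t<m.\tag{1}$$
To see this, suppose that failure $t$ records a valley, so that afterwards $p=j_t$. If the next triple is a valley, then $b_{t+1}>a_{t+1}\ge p$. If it is a peak, then $b_{t+1}\ge p$. The argument after a peak is the same, with $q$ in place of $p$.

We now join the lines. If failure $t$ records a valley, then $\ell_{t+1}$ satisfies $U_{b_t}$ and $L_{j_t}$. Therefore,
$$\ell_{t+1}(x_{b_t})\le\ell_t(x_{b_t})\qquad\text{and}\qquad\ell_{t+1}(x_{j_t})>\ell_t(x_{j_t}).$$
For a peak, both inequalities are reversed. In either case, the two lines cross at an abscissa $\xi_t\in[x_{b_t},x_{j_t})$. By (1), we have $\xi_1<\dots<\xi_m$. Put $\xi_0=-\infty$ and $\xi_{m+1}=\infty$, and let $f$ agree with $\ell_{t+1}$ between $\xi_t$ and $\xi_{t+1}$. Then $f$ is a polyline with $m$ knots.

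To check that $f$ is an $\varepsilon$-fit, let $\xi_t\le x_i\le\xi_{t+1}$. If $t<m$, then $i<j_{t+1}$. So in all cases, $L_i$ and $U_i$ have been scanned when $\ell_{t+1}$ is chosen. If $t=0$ or $i\ge j_t$, both are in the working set at that time, and $\ell_{t+1}$ satisfies them.

Otherwise, $b_t\le i<j_t$. Suppose that failure $t$ records a valley. Then $U_i$ is in the working set for $\ell_{t+1}$. Since $a_t<i<j_t$, the constraint $L_i$ was in the working set for $\ell_t$. As $x_i\ge\xi_t$, we get $\ell_{t+1}(x_i)\ge\ell_t(x_i)\ge y_i-\varepsilon$. The case of a peak is symmetric.

It remains to bound the time. The constraints are half-planes in the space of linear functions, and their boundaries arrive in order of slope. So each new constraint cuts the feasible polygon at one of its two ends, and the polygon can be maintained in amortized constant time per constraint [14]. At a failure, we find $\ell_t$ by scanning the polygon, and we build the polygon of the new working set from scratch. By (1), the ranges $[b_t,j_t]$ that we scan again have total size $O(n)$. $\square$

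In particular, we get a formula for the optimum.

**Corollary 7.** *The smallest error of a polyline with at most $k$ pieces is the largest $\delta>0$ for which there are $k$ triples with $|d|\ge\delta$, such that triples whose depths have the same sign have disjoint spans. If there is no such $\delta$, the smallest error is $0$.*

### 3.2 Evaluating the cost

We show that $g^+$ is admissible. The same then holds for $g^-$, by negating the $y$-coordinates. For (A2), we will need to evaluate $g^+$ on small sets that are spread over a long interval. The data structure is a standard hierarchy of convex hulls [10, 15], with weights on the edges.

**Lemma 8.** *After $O(n)$ preprocessing, the following queries can be answered for any nonempty union $S$ of at most three intervals.*

1. *Given a linear function $\lambda$, find the leftmost $b\in S$ that maximizes $\lambda(x_b)-y_b$, in $O(\log^2(2|S|))$ time.*
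2. *Compute $g^+(S)$, in $O(\log^3(2|S|))$ time.*

*Proof.* For each block, we store the lower and the upper convex hull of its points in persistent balanced search trees [4]. Consider two point sets that are separated by a vertical line and have total size $s$. The upper or lower hull of their union consists of a prefix of the left hull, a bridge, and a suffix of the right hull. The bridge is found by binary search [15], and the new tree is obtained by splitting and joining with path copying. This takes $O(\log^2s)$ time and leaves the old trees intact. So all hulls are built in $O\big(\sum_jj^2n/2^j\big)=O(n)$ time.

The set $S$ is a disjoint union of $O(\log(2|S|))$ blocks, each of size at most $|S|$. For the first query, we do a binary search on the lower hull of each of these blocks.

For the second query, we give each edge $ac$ of the upper hull of $S$ a *weight*. This is the largest depth $d(a,b,c)$ with $b\in S$ and $a<b<c$, or $0$ if there is no such $b$. Every segment between two points of $S$ lies on or below the upper hull. Hence $g^+(S)$ is the largest weight of an edge, or $0$ if there is no edge.

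We store the weights in the trees, along with the maximum in each subtree. When two separated sets are combined, every surviving edge keeps its weight, since its span contains no point of the other set. The weight of the bridge is obtained by one query of the first kind. So a combination still takes $O(\log^2s)$ time, and the preprocessing stays linear. To compute $g^+(S)$, we combine the blocks of $S$ from left to right and read off the largest weight. $\square$

This gives (A1).

### 3.3 Computing all hops

A separate search for each hop would take polylogarithmic time per index, which is too slow for (A2). We avoid this by showing that the valleys that determine the hops move monotonically in all three coordinates.

Fix $\varepsilon$, and let "free" and "obstructed" refer to $g^+$. For $i$ with $\operatorname{next}(i)<\infty$, we define a triple $\tau(i)=(a,b,c)$ as follows.

- The index $c$ is $\operatorname{next}(i)$.
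- The index $a$ is the largest one for which $[a,c]$ is obstructed.
- The index $b$ is the leftmost one that maximizes $d(a,b,c)$, subject to $a<b<c$.

We have $a\ge i$, and every proper subinterval of $[a,c]$ is free. So every valley in $[a,c]$ starts at $a$ and ends at $c$. In particular, $\tau(i)$ is a valley.

**Lemma 9.** *All three coordinates of $\tau(i)$ are nondecreasing in $i$.*

*Proof.* Let $i<i'$, and write $\tau(i)=(a,b,c)$ and $\tau(i')=(a',b',c')$. We have $c\le c'$. If $c=c'$, the triples are equal. So let $c<c'$. Then $a<a'$, because otherwise $[a,c]$ would be a proper obstructed subinterval of $[a',c']$.

Suppose that $b'<b$. Then $a'<b'<b<c$. The interval $[a',c]$ is a proper subinterval of $[a,c]$, so it is free. Hence
$$d(a,b,c)>\varepsilon\ge d(a',b,c)\qquad\text{and}\qquad d(a',b',c')>\varepsilon\ge d(a',b',c).$$
By the first inequality, $\lambda_{a,c}$ lies above $\lambda_{a',c}$ at $x_b$. The two agree at $x_c>x_b$, so $\lambda_{a,c}$ has the smaller slope. By the second inequality, $\lambda_{a',c'}$ lies above $\lambda_{a',c}$ at $x_{b'}$. The two agree at $x_{a'}<x_{b'}$, so $\lambda_{a',c'}$ has the larger slope. Thus $\Delta=\lambda_{a',c'}-\lambda_{a,c}$ is strictly increasing. By the choice of $b$,
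$$2d(a',b,c')=2d(a,b,c)+\Delta(x_b)\ >\ 2d(a,b',c)+\Delta(x_{b'})=2d(a',b',c').$$
This contradicts the choice of $b'$. $\square$

**Lemma 10.** *The cost $g^+$ supports (A2).*

*Proof.* Let $J=[p,q]$ and $m=|J|$. By binary search, we find the largest $r\in J$ for which $[r,q]$ is obstructed. If there is none, we are done. Otherwise, the indices with $\operatorname{next}(i)\in J$ are those in $[p,r]$, and we compute $\tau(i)$ for all of them. We get $\tau(p)$ and $\tau(r)$ from the definition, by binary search and Lemma 8. The remaining triples are found by repeated bisection.

Suppose that we know $\tau(i_1)=(a_1,b_1,c_1)$ and $\tau(i_2)=(a_2,b_2,c_2)$, where $i_2\ge i_1+2$. Let $i=\lfloor(i_1+i_2)/2\rfloor$ and
$$S=[a_1,a_2]\cup[b_1,b_2]\cup[c_1,c_2].$$
By Lemma 9, the coordinates of $\tau(i)=(a,b,c)$ lie in these three intervals, respectively. Moreover, every valley in $S$ is a valley of the whole input. Therefore:

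- $c$ is the smallest $\gamma\in[c_1,c_2]$ with $g^+(S\cap[i,\gamma])>\varepsilon$;
- $a$ is the largest $\alpha\in[a_1,a_2]$ with $g^+(S\cap[\alpha,c])>\varepsilon$;
- $b$ is the leftmost $\beta\in[b_1,b_2]\cap[a+1,c-1]$ that maximizes $\lambda_{a,c}(x_\beta)-y_\beta$.

With Lemma 8, two binary searches and one further query give $\tau(i)$. They use $O(\log(2|S|))$ tests and take $O(\log^4(2|S|))=O(\sqrt{|S|})$ time. This bound depends only on $|S|$, and not on the length of the hop.

At depth $t$ of the bisection, there are at most $2^t$ subproblems, where $2^t=O(m)$. By Lemma 9, their ranges in each coordinate overlap only in endpoints. So their sets $S$ have total size $O(m)$. By the Cauchy–Schwarz inequality, depth $t$ takes $O(\sqrt{2^tm})$ time. The sum over all $t$ is $O(m)$.

The subproblems at one depth are independent, so their binary searches can share rounds. This gives $O(\log(2m))$ rounds for each depth, and $O(\log^2(2m))$ rounds in total. $\square$

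We can now prove the main result.

**Theorem 11.** *Let $n$ points with strictly increasing $x$-coordinates and an integer $k\ge1$ be given. A polyline with at most $k$ pieces that minimizes the maximum vertical error can be computed deterministically in $O(n)$ time.*

*Proof.* By Theorem 6, the optimal error is the smallest $\varepsilon\ge0$ with $\nu^+(\varepsilon)+\nu^-(\varepsilon)\le k-1$. The costs $g^+$ and $g^-$ are admissible by Lemmas 8 and 10. So Theorem 5 finds this value in $O(n)$ time. Theorem 6 then yields the polyline. $\square$

## 4 Discontinuous fits

If the pieces need not join, we partition the points into at most $k$ intervals and fit a line to each interval. The framework covers this variant as well.

**Corollary 12.** *Let $n$ points with strictly increasing $x$-coordinates and an integer $k\ge1$ be given. A possibly discontinuous piecewise-linear function with at most $k$ pieces that minimizes the maximum vertical error can be computed deterministically in $O(n)$ time.*

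*Proof.* Let $g=\max\{g^+,g^-\}$. By Theorem 6, the points of an interval $I$ have a linear $\varepsilon$-fit if and only if $g(I)\le\varepsilon$. The greedy partition starts a new piece at each position of the chain of $g$. So the smallest number of pieces is $\nu_g(\varepsilon)+1$.

The cost $g$ satisfies (A1). It also satisfies (A2), because its function $\operatorname{next}$ is the minimum of those for $g^+$ and $g^-$. Theorem 5 with $K=k-1$ gives the optimal error. We then follow the chain for this error and apply Theorem 6 to each piece, in $O(n)$ total time. $\square$

## 5 Conclusions and open problems

We have shown that a best uniform fit with $k$ linear pieces can be found in linear time for sorted points, with or without continuity. Two geometric facts make this possible. The number of knots splits into a count of valleys and a count of peaks, and the triples that determine the hops are ordered in all three coordinates. We close with two questions.

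**Weighted points.** Suppose that point $i$ has tolerance $\varepsilon/w_i$ for a positive weight $w_i$. The proof of Theorem 6 carries over when valleys and peaks are defined by these tolerances. However, the convex hulls of the shifted points now change with $\varepsilon$, so Lemma 8 no longer applies. Can the weighted problem be solved in linear time?

**Higher degree.** For discontinuous piecewise polynomials of a fixed degree, the error of a piece is still a cost in the sense of Section 2. Our implementations of (A1) and (A2) depend on planar convex hulls, and we do not know whether this cost is admissible, even for degree two. Is there a linear-time algorithm for every fixed degree?
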